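\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{Eddy heat exchange under white noise turbulence:\\ a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of the theorem of Flandoli, Galeati and
Luo on eddy heat diffusion in a domain with cold boundary. Averaging the
equation against a random variable replaces the white noise by a velocity field
of finite energy, and the theorem becomes the $L^1$ estimate for a
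deterministic heat equation. We also give short proofs of their eigenvalue
bounds, and extend the quantitative one to all bounded Lipschitz domains.
\end{abstract}

\section{Introduction}

A fluid in a cold container loses its heat faster when it is stirred. Flandoli,
Galeati and Luo \cite{FGL} quantified this effect for the model
\begin{equation}\label{SPDE}
dT=\kappa\Delta T\,dt+\sum_{j\in J}\bu_j\cdot\nabla T\circ dW^j_t,
\qquad T|_{\partial D}=0,\qquad T|_{t=0}=T_0,
\end{equation}
where $T$ is the temperature in a bounded open set $D\subset\R^d$, $\kappa>0$
is the molecular diffusivity, and the velocity is a white noise in time. Their
main theorem says that $T$ is weakly close to the solution $T_Q$ of a heat
equation with a larger diffusion coefficient. The aim of this note is to prove
that theorem with fewer tools.

The proof in \cite{FGL}, which develops an idea of Galeati \cite{Gal}, writes
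$T-T_Q$ as a stochastic convolution. The later variants known to us do the same,
see e.g.\ \cite{FGL2,FR,BMM}; the alternative approach of \cite{LTZ} concerns
other estimates and relies on Fourier series on the torus. The computation in
\cite{FGL} is brief, but it rests on four facts whose proofs are left out: the
passage from weak to mild solutions, the maximum principle for the semigroup,
the stochastic energy inequality and the stochastic maximum principle. We do not
need the first, and we obtain what is needed of the other three from a single
use of the finite dimensional It\^o formula.

We keep the setting of \cite{FGL}. The index set $J$ is at most countable, and
the $W^j$ are independent Brownian motions on a filtered probability space
$(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$. The vector fields $\bu_j$ are
divergence free, vanish on $\partial D$, and satisfy
$\sum_j\|\bu_j\|^2_{W^{1,2}(D)\cap C(\overline D)}<\infty$. We write
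$\<\cdot,\cdot\>$ and $\|\cdot\|$ for the scalar product and norm of
$H=L^2(D)$, also for vector fields, and we set $V=W^{1,2}_0(D)$ and
$K^2=\sum_j\|\bu_j\|_\infty^2$. The covariance of the noise is
$Q(\bx,\by)=\sum_j\bu_j(\bx)\otimes\bu_j(\by)$. The norm $\epsilon_Q$ of the
integral operator with this kernel is the best constant in
\begin{equation}\label{eps}
\sum_{j\in J}\<\bu_j,\bw\>^2\le\epsilon_Q\|\bw\|^2,
\qquad \bw\in L^2(D;\R^d).
\end{equation}

Let $A_Q=\operatorname{div}[(\kappa I+\frac12Q(\bx,\bx))\nabla\,\cdot\,]$, with
Dirichlet conditions; that is, $-A_Q$ is the self-adjoint operator associated
with
\[
a(\varphi,\psi)=\kappa\<\nabla\varphi,\nabla\psi\>
+\frac12\sum_{j\in J}\<\bu_j\cdot\nabla\varphi,\bu_j\cdot\nabla\psi\>,
\qquad\varphi,\psi\in V.
\]
This is an equivalent scalar product on $V$, and $V$ is compactly embedded in
$H$. Hence $-A_Q$ has eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$, with
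eigenfunctions $e_k$ that form an orthonormal basis of $H$ and an orthogonal
basis of $(V,a)$. Put
\[
\lambda_{D,\kappa,Q}=\lambda_1=\inf_{\psi\in V,\ \|\psi\|=1}a(\psi,\psi),
\qquad
T_Q(t)=e^{tA_Q}T_0=\sum_k e^{-\lambda_kt}\<T_0,e_k\>e_k .
\]

We say that an adapted process $X$ with continuous paths in $H$ has
\emph{finite energy} on $[0,t]$ if it takes values in $V$ almost everywhere and
$\E[\sup_{s\le t}\|X(s)\|^2+\int_0^t\|\nabla X\|^2ds]<\infty$. As usual,
\eqref{SPDE} is understood in It\^o form: a \emph{solution} has finite energy on
bounded intervals and satisfies, for all $\psi\in V$ and $r\ge0$,
\begin{equation}\label{weak}
\<T(r),\psi\>=\<T_0,\psi\>-\int_0^ra(T,\psi)\,ds
+\sum_{j\in J}\int_0^r\<\bu_j\cdot\nabla T,\psi\>\,dW^j_s .
\end{equation}
The second term of $a$ is the Stratonovich correction. Indeed, for
$\psi\in C_c^\infty(D)$ the covariation of
$\<\bu_j\cdot\nabla T,\psi\>=-\<T,\bu_j\cdot\nabla\psi\>$ with $W^j$ is
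$-\int_0^r\<\bu_j\cdot\nabla T,\bu_j\cdot\nabla\psi\>ds$. Existence and
uniqueness are classical \cite{KR,Par} and play no role below. One reads from
its series that $T_Q$ has finite energy and satisfies \eqref{weak} without the
stochastic integrals. The following is \cite[Theorem 1.2]{FGL}.

\begin{theorem}\label{main}
Let $T_0\in L^2(\Omega;H)$ be $\mathcal F_0$-measurable and let $T$ solve
\eqref{SPDE}. For all $t\ge0$ and $\phi\in L^\infty(D)$,
\begin{equation}\label{first}
\E\big[\<\phi,T(t)-T_Q(t)\>^2\big]
\le\frac{\epsilon_Q}{2\kappa}\,\E\big[\|T_0\|^2\big]\,\|\phi\|_\infty^2 .
\end{equation}
If moreover $T_0\ge0$, then, with $|D|$ the volume of $D$,
\begin{equation}\label{second}
\E\big[\|T(t)\|_{L^1}^2\big]
\le\Big(\frac{\epsilon_Q}{\kappa}+2|D|\,e^{-2\lambda_{D,\kappa,Q}\,t}\Big)
\E\big[\|T_0\|^2\big].
\end{equation}
\end{theorem}

The idea is to multiply the equation by a fixed $Z\in L^2(\Omega)$ and take the
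expectation. The noise then turns into an ordinary velocity field $\bv$, of mean
energy at most $\epsilon_Q\E[Z^2]$, and $\theta=\E[Z(T-T_Q)]$ solves the
deterministic problem
\[
\partial_t\theta=A_Q\theta+\E[\bv\cdot\nabla T],\qquad\theta(0)=0 .
\]
The source is bounded in $L^1$ by the Cauchy--Schwarz inequality, hence so is
$\theta(t)$. The choice $Z=\<\phi,T(t)-T_Q(t)\>$ gives \eqref{first}. There is
no stochastic convolution, no time dependent test function and no approximation
of $\phi$.

\begin{remark}\rm
Playing $\epsilon_Q$ against the energy dissipation is the mechanism of
\cite{FGL}, and our $L^1$ estimate is dual to the maximum principle used there.
Reducing a stochastic transport equation to deterministic parabolic equations,
through Wiener chaos or by averaging against stochastic exponentials, is a known
way to prove uniqueness \cite{Mau,FNO}. Here $Z$ is arbitrary, so the averaged
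equation is not closed, and we only estimate its source.
\end{remark}

Estimate \eqref{second} shows enhanced cooling when $\epsilon_Q$ is small and
$\lambda_{D,\kappa,Q}$ is large; we refer to \cite[Section 2]{FGL} for examples
of such noises. The lower bounds on the eigenvalue also have short proofs. Let
$D_\delta=\{\bx\in D:\operatorname{dist}(\bx,\partial D)>\delta\}$.

\begin{theorem}\label{eigen}
Let $D$ be a bounded Lipschitz domain. There is $C_{D,d}>0$ such that, whenever
$\sigma,\delta>0$ and $Q(\bx,\bx)\ge\sigma^2I$ on $D_\delta$,
\[
\lambda_{D,\kappa,Q}\ge C_{D,d}\min\Big(\sigma^2,\frac\kappa\delta\Big).
\]
In particular $\lambda_{D,\kappa,Q}\to\infty$ as $(\sigma,\delta)\to(\infty,0)$
with $\kappa$ fixed. For the unit ball and every $\delta>0$,
\[
\lambda_{D,\kappa,Q}\ge\frac{d\,\kappa\,\sigma^2}{\kappa+\delta\sigma^2}
\ge\frac d2\min\Big(\sigma^2,\frac\kappa\delta\Big).
\]
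\end{theorem}

This contains \cite[Theorems 1.3 and 1.4]{FGL}. There the limit is obtained by
compactness. The quantitative bound is proved for the ball, from the symmetry
and monotonicity of a minimizer, with explicit constants as $\delta\to0$. The
authors indicate an extension to smooth star-shaped domains and expect the bound
to hold more generally.

We construct $\bv$ in Section \ref{sect field} and prove the two theorems in
Section \ref{sect proofs}.

\section{The noise seen by a random variable}\label{sect field}

Fix $t>0$. The following construction is the only place where the definition of
$\epsilon_Q$ is used.

\begin{lemma}\label{field}
For every $Z\in L^2(\Omega)$ there is a random vector field $\bv$ on
$(0,t)\times D$ with
\begin{equation}\label{v-energy}
\E\int_0^t\|\bv\|^2ds\le\epsilon_Q\,\E[Z^2],\qquad
\E\int_0^t\|\bv\|_\infty^2\,ds<\infty,
\end{equation}
such that, for all $\psi\in V$ and $r\in[0,t]$,
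\begin{equation}\label{v-identity}
\E\Big[Z\sum_{j\in J}\int_0^r\<\bu_j\cdot\nabla T,\psi\>\,dW^j_s\Big]
=\E\int_0^r\<\bv\cdot\nabla T,\psi\>\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Consider the Hilbert space of progressively measurable processes $h=(h_j)$ in
$L^2(\Omega\times(0,t);\ell^2(J))$. By the It\^o isometry, the linear functional
$h\mapsto\E[Z\sum_j\int_0^th_j\,dW^j]$ has norm at most $\E[Z^2]^{1/2}$. The
Riesz theorem gives an element $g$ of this space with
\[
\E\Big[Z\sum_j\int_0^th_j\,dW^j_s\Big]=\E\int_0^t\sum_jg_jh_j\,ds
\quad\text{for all }h,\qquad \E\int_0^t|g|_{\ell^2}^2\,ds\le\E[Z^2].
\]
Set $\bv=\sum_jg_j\bu_j$. The choice $h_j=1_{(0,r)}\<\bu_j\cdot\nabla T,\psi\>$
gives \eqref{v-identity}. Finally $\|\bv\|_\infty\le K|g|_{\ell^2}$ and, by
\eqref{eps},
$\|\bv\|^2=\sum_jg_j\<\bu_j,\bv\>\le\epsilon_Q^{1/2}|g|_{\ell^2}\|\bv\|$. This
proves \eqref{v-energy}.
\end{proof}

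\section{Proofs}\label{sect proofs}

\subsection{Preparation for the proof of Theorem \ref{main}}

All the a priori information we need, on $T$ and on $\theta$, comes from one
inequality. Deriving such bounds from convex functionals is classical, see
\cite{Kry} and the references there. Since we only want an inequality between
expectations, the It\^o formula in $\R^n$ is enough.

\begin{lemma}\label{convex}
Let $\rho\in\{0,1\}$ and let $f\in L^1(0,t;H)$ be deterministic. Let $X$ have
finite energy on $[0,t]$ and solve, in the weak sense of \eqref{weak},
\begin{equation}\label{general}
dX=(A_QX+f)\,ds+\rho\sum_{j\in J}\bu_j\cdot\nabla X\,dW^j_s .
\end{equation}
If $F\in C^2(\R)$, $F(0)=F'(0)=0$ and $0\le c\le F''\le C$, then
\[
\E\int_DF(X(t))\,d\bx+c\kappa\,\E\int_0^t\|\nabla X\|^2ds
\le\E\int_DF(X(0))\,d\bx+\|F'\|_\infty\int_0^t\|f\|_{L^1}ds,
\]
where the last term is read as zero if $f=0$.
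\end{lemma}

\begin{proof}
Let $\Pi_n$ be the projection onto the span of $e_1,\dots,e_n$. It is
orthogonal, and tends strongly to the identity, both in $H$ and in $(V,a)$.
Testing \eqref{general} with $e_1,\dots,e_n$ shows that $X_n=\Pi_nX$ is a finite
dimensional It\^o process:
\[
dX_n=(A_QX_n+\Pi_nf)\,ds+\rho\sum_j\Pi_n(\bu_j\cdot\nabla X)\,dW^j_s .
\]
Apply the It\^o formula to $\int_DF(X_n)\,d\bx$, a $C^2$ function of $X_n$. The
stochastic integral has mean zero, because its quadratic variation is at most
$C^2K^2\sup_{s\le t}\|X\|^2\int_0^t\|\nabla X\|^2ds$, whose square root is
integrable. Moreover $F'(X_n)\in V$, with gradient $F''(X_n)\nabla X_n$, and
$\<A_QX_n,F'(X_n)\>=-a(X_n,F'(X_n))$. Therefore
\begin{align*}
&\E\int_DF(X_n(t))\,d\bx
+\kappa\,\E\int_0^t\!\!\int_DF''(X_n)|\nabla X_n|^2d\bx\,ds\\
&\quad=\E\int_DF(X_n(0))\,d\bx+\E\int_0^t\<F'(X_n),\Pi_nf\>\,ds
+\E\int_0^t\!\!\int_DF''(X_n)R_n\,d\bx\,ds,
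\end{align*}
where
\[
R_n=\frac\rho2\sum_j|\Pi_n(\bu_j\cdot\nabla X)|^2
-\frac12\sum_j|\bu_j\cdot\nabla X_n|^2 .
\]
If $\rho=0$, then $R_n\le0$. If $\rho=1$, then $R_n\to0$ in
$L^1(\Omega\times(0,t)\times D)$: by dominated convergence, both
$(\Pi_n(\bu_j\cdot\nabla X))_j$ and $(\bu_j\cdot\nabla X_n)_j$ tend to
$(\bu_j\cdot\nabla X)_j$ in $L^2(\Omega\times(0,t)\times D;\ell^2(J))$. As
$0\le F''\le C$, in both cases the upper limit of the term containing $R_n$ is
at most zero.

Now use $F''\ge c$ on the left and
$\<F'(X_n),\Pi_nf\>\le\|F'\|_\infty\|\Pi_nf\|_{L^1}$ on the right, and let
$n\to\infty$. The integrals of $F$ converge since
$|F(y)-F(z)|\le C(|y|+|z|)|y-z|$.
\end{proof}

We use three choices of $F$.
\begin{enumerate}
\item[(a)] For $X=T$ take $F(y)=y^2$. This gives
$2\kappa\,\E\int_0^t\|\nabla T\|^2ds\le\E[\|T_0\|^2]$.

\item[(b)] For $X=T$ take $F''(y)=\min(\max(-y,0),1)$, so that $F$ vanishes on
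$[0,\infty)$ and is positive elsewhere. This shows that $T_0\ge0$ implies
$T(t)\ge0$.

\item[(c)] For a deterministic solution $\theta$ of \eqref{general} with
$\rho=0$ and $\theta(0)=0$, take $F(y)=\sqrt{y^2+\eta^2}-\eta$ and let
$\eta\downarrow0$. This gives $\|\theta(t)\|_{L^1}\le\int_0^t\|f\|_{L^1}ds$.
\end{enumerate}

\subsection{Proof of Theorem \ref{main}}

Let $Z=\<\phi,T(t)-T_Q(t)\>\in L^2(\Omega)$, take $\bv$ from Lemma \ref{field},
and define, for $s\in[0,t]$,
\[
\theta(s)=\E\big[Z\,(T(s)-T_Q(s))\big],\qquad
f(s)=\E\big[\bv(s)\cdot\nabla T(s)\big].
\]
Since $T$ and $T_Q$ have finite energy, $\theta\in C([0,t];H)\cap L^2(0,t;V)$.
The second bound in \eqref{v-energy} gives $f\in L^1(0,t;H)$. Subtract the
equation of $T_Q$ from \eqref{weak}, multiply by $Z$ and take the expectation.
By \eqref{v-identity},
\[
\<\theta(r),\psi\>=-\int_0^ra(\theta,\psi)\,ds+\int_0^r\<f,\psi\>\,ds,
\qquad\psi\in V,\quad r\in[0,t].
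\]
Hence (c), the Cauchy--Schwarz inequality, \eqref{v-energy} and (a) yield
\[
\|\theta(t)\|_{L^1}\le\E\int_0^t\|\bv\|\,\|\nabla T\|\,ds
\le\big(\epsilon_Q\,\E[Z^2]\big)^{1/2}
\Big(\frac{\E[\|T_0\|^2]}{2\kappa}\Big)^{1/2}.
\]
Since $\E[Z^2]=\<\phi,\theta(t)\>\le\|\phi\|_\infty\|\theta(t)\|_{L^1}$, this
proves \eqref{first}.

If $T_0\ge0$, then $\|T(t)\|_{L^1}=\<1,T(t)\>$ by (b), and so
\[
\|T(t)\|_{L^1}^2\le2\<1,T(t)-T_Q(t)\>^2+2|D|\,\|T_Q(t)\|^2 .
\]
Now \eqref{second} follows from \eqref{first} with $\phi=1$ and from
$\|T_Q(t)\|\le e^{-\lambda_1t}\|T_0\|$. \qed

\subsection{Proof of Theorem \ref{eigen}}

By density, it suffices to bound $\alpha=a(\psi,\psi)$ from below for
$\psi\in C_c^\infty(D)$ with $\|\psi\|=1$. The assumption on $Q$ gives
\begin{equation}\label{form}
\alpha\ge\kappa\|\nabla\psi\|^2
+\frac{\sigma^2}2\|\nabla\psi\|^2_{L^2(D_\delta)} .
\end{equation}
(The variational formula in \cite[Section 3.2]{FGL} omits the factor $\frac12$
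in front of $Q$. We keep it, and still obtain the constants stated there.) The
two arguments below adapt textbook proofs of the Poincar\'e and Hardy
inequalities.

\subsubsection{Lipschitz domains}

We recall the standard bound in a boundary layer: there is $b=b(D)$ such that
\begin{equation}\label{layer}
\|\psi\|_{L^2(D\setminus D_\delta)}\le b\,\delta\,\|\nabla\psi\|
\qquad\text{for all }\delta>0 .
\end{equation}
To see it, cover $\partial D$ by finitely many charts in which $D$ is the region
above an $L$-Lipschitz graph. For $\delta\le\delta_0(D)$, the layer
$D\setminus D_\delta$ is covered by the strips of height $h=(1+L)\delta$ above
these graphs. On each vertical segment of a strip $\psi$ vanishes at the lower
end, so $\int\psi^2\le h^2\int|\nabla\psi|^2$ along the segment. Integrating
over the segments and summing over the charts gives \eqref{layer}. For
$\delta>\delta_0$ it follows from the Poincar\'e inequality.

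Let $M=\sup_{\bx\in D}|\bx|$. Integrate by parts, split $D$ into $D_\delta$ and
the layer, and use \eqref{layer} and \eqref{form}:
\[
d=-2\int_D\psi\,\bx\cdot\nabla\psi\,d\bx
\le2M\Big(\|\nabla\psi\|_{L^2(D_\delta)}+b\delta\|\nabla\psi\|^2\Big)
\le2M\Big(\frac{\sqrt{2\alpha}}\sigma+\frac{b\delta\alpha}\kappa\Big).
\]
One of the two terms in the last bracket is at least $d/(4M)$. Therefore
\[
\alpha\ge\min\Big(\frac{d^2}{32M^2}\,\sigma^2,\
\frac d{4Mb}\,\frac\kappa\delta\Big).
\]

\subsubsection{The unit ball}

Put $\mu(s)=\sigma^2/2$ for $s<1-\delta$ and $\mu(s)=\kappa$ otherwise, so that
$\int_D\mu(|\bx|)|\nabla\psi|^2d\bx\le\alpha$ by \eqref{form}. For a unit vector
$\xi$ and $0<r<1$,
\[
\psi(r\xi)^2\le\Big(\int_r^1|\nabla\psi(s\xi)|\,ds\Big)^2
\le\int_r^1\frac{ds}{\mu(s)s^{d-1}}\,
\int_0^1\mu(s)|\nabla\psi(s\xi)|^2s^{d-1}ds .
\]
Integrate against $r^{d-1}dr\,d\xi$ and exchange the integrals in $r$ and $s$:
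\[
1\le\frac\alpha d\int_0^1\frac{s\,ds}{\mu(s)}
\le\frac\alpha d\Big(\frac1{\sigma^2}+\frac\delta\kappa\Big)
\le\frac{2\alpha}{d\,\min(\sigma^2,\kappa/\delta)} .
\]
Both bounds for the ball follow. \qed

\end{document}
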